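\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defe}{Definition}[section]
\theoremstyle{remark}
\newtheorem{exam}{\bf Example}[section]
\newtheorem{note}{\bf Note}[section]
\newtheorem{ntn}{\bf Notation}[section]
\newtheorem{ov}{\bf Overview}[section]
\newtheorem{rem}{\bf Remark}[section]
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\o{\otimes}
\def\ho{\mathbin{\hat\otimes}}
\def\e{\varepsilon}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\gl{\mathfrak{gl}}
\def\fsl{\mathfrak{sl}}
\def\fa{\mathfrak a}
\def\fd{\mathfrak d}
\def\fk{\mathfrak k}
\def\fl{\mathfrak l}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\fs{\mathfrak s}
\def\ft{\mathfrak t}
\def\str{\operatorname{str}}
\def\Hom{\operatorname{Hom}}

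\begin{document}

\title[The Belavin-Drinfeld classification for $\gl(m|n)$]
{The Belavin-Drinfeld classification and the GGS formula for $\gl(m|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the constant even solutions $r$ of the classical Yang-Baxter
equation for the Lie superalgebra $\gl(m|n)$ such that $r+r^{21}$ is the
Casimir element. To do so we find all Lagrangian subalgebras of a general
linear Lie superalgebra. Besides Belavin-Drinfeld triples, the answer
involves queer and periplectic pieces and four exceptional configurations. We
also quantize in closed form the solution attached to any Belavin-Drinfeld
triple on any Dynkin diagram of $\gl(m|n)$. The formula uses a signed version
of the passing numbers from Schedler's proof of the GGS conjecture.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Belavin and Drinfeld \cite{BD}, the constant solutions of the
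classical Yang-Baxter equation (CYBE) for a simple Lie algebra, with nonzero
invariant symmetric part, are governed by a nilpotent partial isometry $T$ of
the Dynkin diagram. For $\fsl(n)$, Gerstenhaber, Giaquinto, and Schack
\cite{GGS} conjectured a closed formula for their quantization. Schedler
\cite{S} proved it by expanding the twist of \cite{ESS}. One monomial survives
for each pair of roots on a $T$-orbit, and its exponent records how the orbit
passes its starting point.

For Lie superalgebras, where the subject goes back to Leites and Serganova
\cite{LSe}, both the classification and the explicit quantization have to our
knowledge remained open. Karaali \cite{K1} attached a solution to each triple.
She also found a solution for $\fsl(2|1)$ which comes from no triple
\cite{K2}, so the Belavin-Drinfeld theorem fails as stated. The Manin triples
of Olshanski \cite{O} and of Leites and Shapovalov \cite{LSh} give further
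solutions. Quantizations exist by work of Geer \cite{G}, but his construction
gives no closed formula. The program of finding explicit ones was begun in
\cite{K3}, for dynamical $r$-matrices of zero weight and zero coupling
constant.

In this paper we treat $\gl(m|n)$ for all $m$ and $n$. Theorem \ref{tq}
quantizes all of the solutions that Karaali attached to triples; it is proved
in Section \ref{sq}. Theorems \ref{tl} and \ref{tc} give the classification;
they are proved in Section \ref{sc}.

\begin{rem}
The shape of our $R$-matrix and the passing numbers come from \cite{GGS} and
\cite{S}. We have no twist to expand. Instead we write the passing numbers as
sums along orbits, which makes the cancellation inductive. The use of a linear
equation involving $T$, together with nilpotency, to force an identity is
borrowed from \cite{ESS}. The classification is a separate argument. Its even
part is quoted from Delorme \cite{D}, who extended results of \cite{BD} and of
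Karolinsky.
\end{rem}

\begin{rem}
We do not treat the orthosymplectic or exceptional superalgebras, and we give
no quantum formula for solutions that do not come from triples. The parameters
in Theorem \ref{tc} are subject to one open condition, the nonvanishing of an
explicit determinant, which we leave in that form.
\end{rem}

\subsection{Belavin-Drinfeld triples}

Let $V=\C^{m|n}$ and $N=m+n$. Fix a homogeneous basis $e_1,\dots,e_N$, with
parities $|i|$ in any order, and put $d_i=(-1)^{|i|}$. Let $\g=\gl(V)$, with
the form $(x,y)=\str(xy)$, and let $\h$ be the diagonal subalgebra. Its
coordinates satisfy $(\e_i,\e_j)=d_i\delta_{ij}$. Let $\Gamma$ be the set of
simple roots $\alpha_i=\e_i-\e_{i+1}$, and write $e_\alpha=e_{ij}$ for
$\alpha=\e_i-\e_j$.

We use $\o$ for the ordinary tensor product of matrices and $\ho$ for the
graded one, so that
$e_{ij}\ho e_{kl}=(-1)^{|j|(|k|+|l|)}e_{ij}\o e_{kl}$ on $V\o V$. Put
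\[
P=\sum_{i,j} e_{ij}\o e_{ji},\qquad
\Xi=\sum_{i,j}(-1)^{|i||j|}e_{ii}\o e_{jj}.
\]
The Casimir element $\Omega\in\g\ho\g$ acts as the graded flip $\Xi P$.

\begin{defe}
A {\sl solution} is an even $r\in\g\ho\g$ such that
\[
[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]=0,\qquad r+r^{21}=\Omega .
\]
\end{defe}

For $m\ne n$, adding $(1\ho1)/2(m-n)$ turns a solution for $\fsl(m|n)$ into
one for $\g$, so that case is included.

\begin{defe}\cite{BD,K1}
A {\sl triple} is a bijection $T:\Gamma_1\to\Gamma_2$ between subsets of
$\Gamma$ which preserves the inner product, and under which every
$\alpha\in\Gamma_1$ eventually leaves $\Gamma_1$.
\end{defe}

Let $\tilde\Gamma_k$ be the set of positive roots spanned by $\Gamma_k$, and
extend $T$ linearly. For positive roots, $\alpha\prec\beta$ means
$\beta=T^k\alpha$ with $k\ge1$. Let $s\in\Lambda^2\h$ be such that the form
$r_0(\lambda,\mu)=s(\lambda,\mu)+\frac12(\lambda,\mu)$ on $\h^*$ satisfies
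\begin{equation}\label{r0}
r_0(T\alpha,\mu)+r_0(\mu,\alpha)=0\qquad(\alpha\in\Gamma_1,\ \mu\in\h^*).
\end{equation}
Let $\varphi$ be an endomorphism of the strictly upper triangular subalgebra
which sends $e_\alpha$ to a nonzero multiple of $e_{T\alpha}$ for
$\alpha\in\Gamma_1$ and kills the other simple root vectors. By nilpotency,
all such $\varphi$ are conjugate under diagonal matrices. For
$\alpha=\e_i-\e_j>0$ put $e_\alpha^*=d_ie_{ji}$. Karaali's solution is
\begin{equation}\label{rk}
r_{T,s}=r_0+\sum_{\alpha>0}e_\alpha^*\ho e_\alpha+b-b^{21},\qquad
b=\sum_{\alpha>0}\sum_{k\ge1}e_\alpha^*\ho\varphi^k(e_\alpha).
\end{equation}

\subsection{Signed passing numbers and the quantization theorem}

An {\sl interval} of $\Gamma_1$ is a set $I=\{i,\dots,j\}$, $i<j$, such that
$\alpha_i,\dots,\alpha_{j-1}$ is a maximal run in $\Gamma_1$. Distinct
intervals are disjoint. The map $T$ is induced by monotone bijections $\tau$
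from the intervals of $\Gamma_1$ to those of $\Gamma_2$. We have
$(\alpha_{i-1},\alpha_i)=-d_i$ and $(\alpha_i,\alpha_i)=d_i+d_{i+1}$, so
$\tau$ preserves parity on intervals of size at least three. On an interval of
size two, take $\tau$ increasing if that preserves parity, and decreasing
otherwise. Then $\tau$ preserves parity everywhere.

For $\beta=T^k\alpha$, let $C_{\alpha,\beta}\in\{0,1\}$ be the number, modulo
two, of the $k$ steps at which $\tau$ is decreasing.

\begin{defe}
The {\sl signed passing number} of $\alpha\prec\beta$ is
\[
\pi(\alpha,\beta)=-\tfrac12(\alpha,\beta)
-\sum_{\alpha\prec\gamma\prec\beta,\ C_{\gamma,\beta}=0}(\alpha,\gamma).
\]
\end{defe}

Here $-(\alpha,\gamma)$ is $d_v$ if the segments $\alpha$ and $\gamma$ meet
end to end at $v$, and is zero otherwise. So passing at an odd vertex counts
negatively.

Let $q^x=e^{\hbar x}$, with $\hbar$ formal or complex, and $z=q-q^{-1}$. For
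even $i$ put $q_i=q$ and $\zeta_i=1$. For odd $i$ put $q_i=-q^{-1}$ and
$\zeta_i=\sqrt{-1}$. For $\alpha=\e_i-\e_j\prec\beta$ put
\[
w_{\alpha,\beta}=q^{\pi(\alpha,\beta)}
\Bigl(-\zeta_i\zeta_j\prod_{i<v<j}q_v\Bigr)^{C_{\alpha,\beta}},
\]
and define
\begin{gather}
R^0=q^s\Bigl(\sum_iq_i\,e_{ii}\o e_{ii}
+\sum_{i\ne j}(-1)^{|i||j|}e_{ii}\o e_{jj}
+z\sum_{\alpha>0}e_{-\alpha}\o e_\alpha\Bigr)q^s,\notag\\
R=R^0+z\sum_{\alpha\prec\beta}q^s\bigl(w_{\alpha,\beta}^{-1}\,
e_{-\alpha}\o e_\beta-w_{\alpha,\beta}\,e_\beta\o e_{-\alpha}\bigr)q^s.
\label{R}
\end{gather}

\begin{thm}\label{tq}
For every triple and every $s$ satisfying \eqref{r0},
\begin{equation}\label{ybe}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},\qquad (PR-q)(PR+q^{-1})=0.
\end{equation}
Moreover $\Xi R=1+2\hbar\,r_{T,s}+O(\hbar^2)$ for a suitable $\varphi$.
\end{thm}

The equations \eqref{ybe} are between ordinary matrices. Equivalently, $\Xi R$
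satisfies their graded versions. For $n=0$, \eqref{R} is the GGS matrix in the
form found in \cite{S}, up to conjugation by a diagonal matrix of signs.

\subsection{Tiles and Lagrangian subalgebras}

Let $W=W_0\oplus W_1$ be a superspace with a homogeneous basis. Give $\gl(W)$
the supertrace form, and use it to identify the diagonal subalgebra $\ft$ with
$\ft^*$. A graded subspace is {\sl Lagrangian} if it equals its orthogonal.

\begin{defe}
An {\sl even datum} consists of the following.

(a) Partitions of the bases of $W_0$ and of $W_1$ into {\sl blocks}, with a
linear order on the blocks of each parity. We identify a block with its span,
and call it a {\sl line} if it has size one.

(b) A matching of all blocks that are not lines into pairs $A,B$ of equal size
and opposite parity, with isomorphisms $\fsl(A)\to\fsl(B)$ that preserve
diagonal matrices. Let $\fs$ be the sum of their graphs.

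(c) A Lagrangian subspace $\fa\subset\ft$ containing $\fs\cap\ft$.
\end{defe}

The {\sl cell} $X_{AB}$ is $\Hom(B,A)\subset\gl(W)$. Put
\[
\fk=\fs+\fa,\qquad \fn_0=\bigoplus_{A<A'}X_{AA'},\qquad \fl_0=\fk\oplus\fn_0.
\]
The algebra $\fk$ acts semisimply on $\gl(W)$ and preserves each cell. By
\cite[Theorem 1]{D}, the algebras $\fl_0$ are, up to conjugation, exactly the
Lagrangian subalgebras of the even part $\gl(W)_0$.

\begin{defe}
A {\sl tile} is a set of blocks of one of the types below. The letters $A,A'$
stand for blocks of either parity, and $B,B'$ for blocks of the other.
Isomorphisms are of $\fs$-modules.
\[
\begin{array}{c|l|l|l}
&\text{blocks}&\text{conditions}&\text{lower cells}\\ \hline
\mathrm{I}&A\ \text{ or }\ A,B&\text{none}&\text{none}\\
\mathrm{II}&A<A',\ B&A,A'\text{ lines},\ \dim B=2&X_{A'B},X_{BA}\\
\mathrm{III}&A<A',\ B&A\oplus A'\cong\C\oplus B^*,\ \dim B=3&X_{A'B},X_{BA}\\
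\mathrm{IV}&A<A',\ B<B'&A,B'\text{ lines},\ A'\cong B^*,\ \dim B=3
&X_{A'B},X_{BA},X_{B'A'}\\
\mathrm{V}&A<A',\ B<B'&A\cong B',\ A'\cong B&X_{A'B},X_{B'A}
\end{array}
\]
Types II--V are {\sl exceptional}. A {\sl seed} of an exceptional tile $t$ is
an irreducible $\fk$-submodule $S_t$ of the sum of the lower cells, with
nonzero projection to each of them.
\end{defe}

\begin{note}\label{ns}
As $\fs$-modules, the lower cells have exactly one common constituent, and it
occurs once in each. Its dimension is $2,3,3,1$ in types II, III, IV, V. A
seed exists when these copies have the same $\fa$-weights. This asks that
$\fa$ contain one vector of the form $\e_a+\e_{a'}-\e_b-\e_{b'}$, orthogonal
to $\fs\cap\ft$. In type IV it asks for two, which can be taken with disjoint
indices. The seed then depends on one nonzero scalar, or two in type IV.
\end{note}

Let $X_t$ be the sum of the odd cells with both blocks in $t$, and let $\fn_t$
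be the sum of the cells of $\fn_0$ with both blocks in $t$. Put $K_t=0$ in
type I, and otherwise
\[
K_t=[\fn_t,S_t]+[\fn_t,[\fn_t,S_t]].
\]

\begin{prop}\label{pk}
The space $K_t$ is isotropic, and its orthogonal $K_t^\perp$ in $X_t$
satisfies $[\fn_t,K_t^\perp]\subset K_t$. For exceptional $t$ we have
$K_t^\perp/K_t\cong S_t\oplus S_t^*$.
\end{prop}
\begin{proof} This is checked in Appendix \ref{ap}. \end{proof}

\begin{defe}
An {\sl odd datum} consists of a partition of the blocks into tiles, a linear
order on the tiles compatible with the orders on blocks, a seed for each
exceptional tile, and a $\fk$-stable Lagrangian subspace
\[
L\subset Y=\bigoplus_t K_t^\perp/K_t .
\]
Let $\fn_1$ be the sum of the odd cells $X_{AB}$ such that the tile of $A$
precedes that of $B$. Let $\fl_1$ be the sum of $\fn_1$ and the preimage of
$L$ in $\bigoplus_t K_t^\perp$.
\end{defe}

\begin{thm}\label{tl}
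The Lagrangian subalgebras of $\gl(W)$ with even part $\fl_0$ are exactly the
spaces $\fl_0\oplus\fl_1$ given by odd data.
\end{thm}

\begin{note}
The choices of $L$ are explicit. An odd cell $X_{AB}$ is irreducible under
$\fk$ unless $A$ and $B$ are matched. In that case it is $\fsl(A)\oplus\C$ if
$B\cong A$, and $S^2A\oplus\Lambda^2A$ if $B\cong A^*$. Two constituents are
isomorphic exactly when their highest weights differ by an element of $\fa$.
Write $Y=\bigoplus_S S\o Y_S$, with $S$ irreducible. Then
$L=\bigoplus_S S\o L_S$ with $L_{S^*}=L_S^\perp$. So $L$ runs over a union of
products of ordinary and isotropic Grassmannians.
\end{note}

\begin{exam}\label{ex}
Let $W$ be one tile made of two matched blocks, and choose $\fa$ suitably. If
$B\cong A$, the diagonal of $X_{AB}\oplus X_{BA}$ gives the queer subalgebra.
If $B\cong A^*$, then $S^2A\oplus\Lambda^2A^*$ gives the periplectic
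subalgebra. Given an exceptional tile, add one-block tiles to complete the
matching and make $\dim W$ even. By Note \ref{ns} we can choose $\fa$ so that
a seed exists, and then take $L=S_t$.
\end{exam}

\subsection{The classification theorem}

Let $\fd=\g\oplus\g$, with the difference of the two supertrace forms. Write
$r=(f\ho1)\Omega$. By \cite[Lemma 1]{K1}, whose proof needs only a
nondegenerate even invariant form, $r$ is a solution exactly when $f+f^*=1$
and $(f-1)[fx,fy]=f[(f-1)x,(f-1)y]$. Hence
\[
r\longmapsto\fl=\{(fx,(f-1)x)\mid x\in\g\}
\]
is a bijection from solutions to Lagrangian subalgebras of $\fd$ complementary
to the diagonal.

Now let $e_1,\dots,e_m$ be the even basis vectors. Take $W=V\oplus\Pi V$,
where $\Pi$ reverses parity. Then $\fd=\gl(V)\oplus\gl(\Pi V)$ embeds
isometrically in $\gl(W)$. Each of $W_0$ and $W_1$ has a basis indexed by
$1,\dots,N$.

\begin{defe}
Take an ordinary Belavin-Drinfeld triple of type $A_{N-1}$ with
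$\alpha_m\notin\Gamma_1\cup\Gamma_2$. As even blocks take the intervals of
$\Gamma_1$ and the remaining singletons, in increasing order. As odd blocks
take those of $\Gamma_2$, in decreasing order. Match them by
$e_{\pm\alpha}\mapsto e_{\pm T\alpha}$, $\alpha\in\Gamma_1$, and choose $\fa$
transverse to the diagonal of $\ft=\h\oplus\h$. Such an even datum is
{\sl standard}. An odd datum is {\sl split} if every tile lies in $V$ or in
$\Pi V$, and those in $V$ come first.
\end{defe}

\begin{thm}\label{tc}
Take a standard even datum and a split odd datum. Put
$\fl=(\fl_0\oplus\fl_1)\cap\fd$, and define $\partial:\fl\to\g$ by
$\partial(x,y)=x-y$. Suppose that the odd part of $\partial$, a square matrix
of size $2mn$, has nonzero determinant. Then $\partial$ is invertible, and
\[
r=(f\ho1)\Omega,\qquad f=\mathrm{pr}_1\circ\partial^{-1},
\]
is a solution. Every solution for $\gl(m|n)$ is conjugate under
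$GL_m\times GL_n$ to one of these.
\end{thm}

Call such a solution {\sl regular} if $\fa$ is the graph of an isometry of
$\h$. The next result locates the solutions \eqref{rk} in the list, and shows
that all the subalgebras of Example \ref{ex} contribute to it.

\begin{prop}\label{pr}
(i) A regular solution is given by an isometric isomorphism $\vartheta$
between the Levi quotients of two parabolic subalgebras containing $\h$. If no
root is periodic under $\vartheta$, the solution is of the form \eqref{rk} for
some ordering of the basis.

(ii) Every Lagrangian subalgebra of $\g$ is the image of $f$ for some
solution.
\end{prop}

Periodic roots do occur. On $\gl(1|1)$, minus the supertranspose is an
isometric automorphism without fixed vectors, so its graph gives a regular
solution.

\section{Proof of the quantization theorem}\label{sq}

\subsection{Passing numbers as sums along orbits}

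\begin{ov}
We write each coefficient of $R$ as a product with one factor for each step
from $\alpha$ to $\beta$. The product can be evaluated at either end of the
orbit. This gives two recursions, one in $\alpha$ and one in $\beta$.
\end{ov}

\begin{ntn}
For an interval $I$ of $\Gamma_1$, let $\eta_I=1$ if $\tau$ increases on $I$,
and $\eta_I=-1$ otherwise. Put $\theta\e_i=\eta_I\e_{\tau i}$ for $i\in I$.
Then $\theta$ is a partially defined linear isometry extending $T$. For
$\alpha=\e_i-\e_j$ put $\hat\alpha=\e_i+\e_j$.

Choose nonzero $\delta_1,\dots,\delta_N$ with
$\delta_i/\delta_{i+1}=\zeta_i\zeta_{i+1}q^{(d_i+d_{i+1})/2}$. Thus
$\delta_i^2/\delta_{i+1}^2=q_iq_{i+1}$. For $\alpha=\e_i-\e_j>0$ put
\[
\delta(\alpha)=\delta_i/\delta_j
=q^{(\alpha,\alpha)/2}\,\zeta_i\zeta_j\prod_{i<v<j}q_v .
\]
Since $\tau$ preserves parity, $\delta(T\alpha)=\delta(\alpha)$. Finally, put
\[
x_I(\mu)=\eta_I\bigl(r_0(\theta\e_i,\mu)+r_0(\mu,\e_i)\bigr),\qquad
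u_I=\sum_kq^{x_I(\e_k)}e_{kk}.
\]
By \eqref{r0}, $x_I$ does not depend on $i\in I$. Note that
$u_Ie_{\pm\alpha}u_I=q^{x_I(\hat\alpha)}e_{\pm\alpha}$.
\end{ntn}

\begin{lemma}\label{lu}
The matrix $u_I\o u_I$ commutes with $R$.
\end{lemma}
\begin{proof}
For $\alpha\in\Gamma_1$, \eqref{r0} gives
$r_0(\mu,\alpha-T\alpha)=-(\mu,T\alpha)$ and
$r_0(\alpha-T\alpha,\mu)=(\alpha,\mu)$. Hence
$\eta_Ix_I(\alpha-T\alpha)=(\alpha,\e_i)-(\theta\e_i,\theta\alpha)=0$. Each
term of $R$ has weight $0$ or $\beta-\alpha$ with $\alpha\prec\beta$.
\end{proof}

\begin{lemma}\label{lw}
Let $\beta=T^k\alpha$ with $k\ge1$, and write $C=C_{\alpha,\beta}$. Put
$\gamma_l=T^l\alpha$ and $\kappa_l=(-1)^{C_{\gamma_l,\beta}}$. Let $I_l$ be
the interval containing $\gamma_{l-1}$, and put
\[
\xi=\sum_{l=1}^k\kappa_lx_{I_l},\qquad
A_{\alpha,\beta}=\kappa_0\,\delta(\alpha)^{C}q^{\xi(\hat\alpha)}.
\]
Then $\xi(\hat\alpha)=\kappa_0\xi(\hat\beta)$. The coefficients of
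$e_\beta\o e_{-\alpha}$ and $e_{-\alpha}\o e_\beta$ in $R$ are
$-zA_{\alpha,\beta}$ and $zA_{\alpha,\beta}^{-1}$.
\end{lemma}
\begin{proof}
The vectors $\nu_l=\kappa_l\hat\gamma_l$ satisfy $\theta\nu_{l-1}=\nu_l$. Put
$\nu=\nu_0+\dots+\nu_{k-1}$. Evaluating $x_{I_l}$ with both endpoints of
$\gamma_{l-1}$ and adding, we get
\[
2\xi(\mu)=r_0(\theta\nu,\mu)+r_0(\mu,\nu).
\]
For $\mu=\theta\nu-\nu=\hat\beta-\kappa_0\hat\alpha$ this equals
$\frac12(\theta\nu,\theta\nu)-\frac12(\nu,\nu)=0$, which is the first claim.

Next take $\mu=\hat\alpha$, and also sum \eqref{r0} along the orbit with
$\mu=\alpha$:
\begin{align*}
2\xi(\hat\alpha)&=r_0(\hat\beta,\hat\alpha)+\tfrac12\kappa_0(\alpha,\alpha)
+\sum_{0<l<k}\kappa_l(\hat\gamma_l,\hat\alpha),\\
0&=r_0(\beta,\alpha)+\tfrac12(\alpha,\alpha)+\sum_{0<l<k}(\gamma_l,\alpha).
\end{align*}
Distinct segments of equal length share neither their left nor their right
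endpoints. So $(\hat\gamma_l,\hat\alpha)=-(\gamma_l,\alpha)$ for $l>0$, and
subtracting gives
\[
\xi(\hat\alpha)=\sigma+\pi(\alpha,\beta)-\tfrac12C\,(\alpha,\alpha),\qquad
\sigma=\tfrac12\bigl(s(\hat\beta,\hat\alpha)-s(\beta,\alpha)\bigr).
\]
Thus $A_{\alpha,\beta}=q^\sigma w_{\alpha,\beta}$. Multiplication by $q^s$ on
both sides scales $e_\beta\o e_{-\alpha}$ by $q^\sigma$ and
$e_{-\alpha}\o e_\beta$ by $q^{-\sigma}$.
\end{proof}

\begin{corr}\label{cr}
Put $A_{\alpha,\alpha}=1$. If $\alpha\preceq\beta$ and $\beta$ lies in the
interval $I$, then
\[
A_{\alpha,T\beta}=\begin{cases}
q^{x_I(\hat\alpha)}A_{\alpha,\beta},&\eta_I=1,\\
-\delta(\alpha)q^{x_I(\hat\alpha)}A_{\alpha,\beta}^{-1},&\eta_I=-1.
\end{cases}
\]
If $\alpha\prec\beta$ and $\alpha$ lies in the interval $I$, then
\[
A_{T\alpha,\beta}^{-1}=\begin{cases}
q^{x_I(\hat\beta)}A_{\alpha,\beta}^{-1},&\eta_I=1,\\
-\delta(\alpha)^{-1}q^{x_I(\hat\beta)}A_{\alpha,\beta},&\eta_I=-1.
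\end{cases}
\]
\end{corr}
\begin{proof}
Appending a step replaces $\xi$ by $x_I+\eta_I\xi$. Prepending a step replaces
$\kappa_0\xi$ by $\eta_I(x_I+\kappa_0\xi)$. In both cases a decreasing step
replaces $C$ by $1-C$. Use the exponent $\xi(\hat\alpha)$ for the first
formula and $\kappa_0\xi(\hat\beta)$ for the second.
\end{proof}

\subsection{$T$-systems}

\begin{ov}
The recursions say that two block triangular matrices built from $R$ have
proportional diagonal blocks. This property passes to products. A matrix which
plays both roles at once has to be diagonal.
\end{ov}

We view an operator on $V^{\o p}$ as an $N\times N$ matrix with respect to the
first factor. Its entries are written $F[i,j]$, or $F[\alpha]$ when
$\alpha=\e_i-\e_j$.

\begin{defe}
Fix an algebra with invertible elements $u=u_I$, one for each interval $I$ of
$\Gamma_1$. A {\sl $T$-system} is a quadruple $F^\pm,\bar F^\pm$ of
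$N\times N$ matrices over it with the following properties.

(a) Let $\alpha>0$. Then $F^+[\alpha]=\bar F^+[\alpha]=0$ unless
$\alpha\in\tilde\Gamma_2$, and $F^-[-\alpha]=\bar F^-[-\alpha]=0$ unless
$\alpha\in\tilde\Gamma_1$.

(b) If $i,j\in I$ and $\eta_I=1$, then
\[
F^+[\tau i,\tau j]=uF^-[i,j]u,\qquad
\bar F^+[\tau i,\tau j]=u^{-1}\bar F^-[i,j]u^{-1}.
\]

(c) If $i,j\in I$ and $\eta_I=-1$, then
\[
F^+[\tau i,\tau j]=\frac{\delta_j}{\delta_i}\,u\bar F^-[j,i]u,\qquad
\bar F^+[\tau i,\tau j]=\frac{\delta_i}{\delta_j}\,u^{-1}F^-[j,i]u^{-1}.
\]
\end{defe}

\begin{note}\label{nb}
By (a), the matrices marked $+$ are block lower triangular for the intervals
of $\Gamma_2$. Those marked $-$ are block upper triangular for the intervals
of $\Gamma_1$. So in a product of matrices with the same mark, the entries of
a diagonal block involve only indices from that block.
\end{note}

\begin{lemma}\label{ls}
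The matrices
\[
R^+=R,\quad R^-=R-zP,\quad \bar R^+=R_{21}-zP,\quad \bar R^-=R_{21}
\]
form a $T$-system.
\end{lemma}
\begin{proof}
By Lemma \ref{lw}, the off-diagonal entries are
\begin{align*}
R^+[\beta]&=-z\sum_{\alpha\prec\beta}A_{\alpha,\beta}e_{-\alpha},&
R^-[\beta]&=-z\sum_{\alpha\preceq\beta}A_{\alpha,\beta}e_{-\alpha},\\
R^+[-\alpha]&=z\sum_{\beta\succeq\alpha}A_{\alpha,\beta}^{-1}e_\beta,&
R^-[-\alpha]&=z\sum_{\beta\succ\alpha}A_{\alpha,\beta}^{-1}e_\beta .
\end{align*}
Those of $\bar R^\pm$ are obtained by replacing $z$ with $-z$ and inverting
each $A_{\alpha,\beta}$. This gives (a). For $i\ne j$, (b) and (c) are
Corollary \ref{cr}.

The matrices $R^+[i,i]$ and $R^-[i,i]$ are diagonal, with $k$-th entries
\[
(-1)^{|i||k|}q^{2r_0(\e_i,\e_k)}\quad\text{and}\quad
(-1)^{|i||k|}q^{-2r_0(\e_k,\e_i)},
\]
and $\bar R^\pm[i,i]=R^\pm[i,i]^{-1}$. Since $|\tau i|=|i|$, the case $i=j$ is
the definition of $x_I$.
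\end{proof}

\begin{lemma}\label{lv}
Let $F$ and $F'$ each satisfy both vanishing conditions in (a). Suppose that,
for every $\alpha\in\pm\tilde\Gamma_1$, the entries $F[\alpha],F'[\alpha]$
both vanish exactly when $F[T\alpha],F'[T\alpha]$ both vanish. Then $F$ and
$F'$ have no off-diagonal entries.
\end{lemma}
\begin{proof}
Apply $T^{-1}$ to a positive root until it leaves $\tilde\Gamma_2$. Apply $T$
to a negative root until it leaves $-\tilde\Gamma_1$. Then use (a).
\end{proof}

\begin{lemma}\label{ld}
Let $F$ be a polynomial in the operators $R_{ab}$ and $P_{ab}$ on $V^{\o p}$
which is diagonal in $p-1$ of the factors. Then $F$ does not change when $R$
is replaced by $R^0$.
\end{lemma}
\begin{proof}
Both $R$ and $P$ preserve the sum of the indices of a basis tensor. So $F$ is
diagonal, and has weight zero. By nilpotency there is a real linear function
$\lambda$ on the root lattice with $\lambda(T\alpha)>\lambda(\alpha)$ for
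$\alpha\in\Gamma_1$. Now $R^0$ and $P$ have weight zero, while $\lambda$ is
positive on all weights of $R-R^0$.
\end{proof}

The matrix $R^0$ is the standard multiparameter $R$-matrix of $GL(m|n)$, and
satisfies both equations \eqref{ybe}; see \cite[\S\S3.6--3.7]{I}.

\subsection{The Hecke relation and the Yang-Baxter equation}

\begin{ov}
We apply Lemma \ref{lv} twice. A decreasing interval reverses the order of
multiplication, so each identity is proved together with a companion.
\end{ov}

\begin{lemma}\label{lh}
We have $R^\pm\bar R^\pm=1$. Equivalently, the second equation in \eqref{ybe}
holds.
\end{lemma}
\begin{proof}
Since $RP=PR_{21}$, the product $Z=R^\pm\bar R^\pm$ does not depend on the
sign. We claim the same for
\[
Z'[i,j]=\sum_v\frac{\delta_v^2}{\delta_i\delta_j}\,
\bar R^\pm[v,j]\,R^\pm[i,v].
\]
The two versions differ by
\[
\frac{z}{\delta_i\delta_j}\sum_v\delta_v^2
\bigl(\bar R^-[v,j]\,e_{vi}-e_{jv}\,R^+[i,v]\bigr).
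\]
The only terms of $R$ of the form $e_{av}\o e_{vb}$ are $q_ae_{aa}\o e_{aa}$
and $ze_{av}\o e_{va}$ with $v<a$. So the last sum is $(c_j-c_i)e_{ji}$, where
$c_i=q_i\delta_i^2+z\sum_{v<i}\delta_v^2$. As $q_i-z=q_i^{-1}$, we have
$c_{i+1}-c_i=q_{i+1}\delta_{i+1}^2-q_i^{-1}\delta_i^2=0$. This proves the
claim.

Hence $Z$ and $Z'$ satisfy both conditions in (a). Let $i,j\in I$. Compute
entries at $(\tau i,\tau j)$ with the sign $+$, using Note \ref{nb}, Lemma
\ref{ls}, and $\delta(T\alpha)=\delta(\alpha)$. The result is
\begin{align*}
Z[\tau i,\tau j]&=uZ[i,j]u^{-1},&
Z'[\tau i,\tau j]&=u^{-1}Z'[i,j]u&&(\eta_I=1),\\
Z[\tau i,\tau j]&=uZ'[j,i]u^{-1},&
Z'[\tau i,\tau j]&=u^{-1}Z[j,i]u&&(\eta_I=-1).
\end{align*}
By Lemma \ref{lv}, $Z$ is diagonal in the first factor. By Lemma \ref{ld},
$Z=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tq}]
Put
\[
G^\pm=R^\pm_{12}R^\pm_{13},\quad \bar G^\pm=\bar R^\pm_{13}\bar R^\pm_{12},
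\qquad
H^\pm=R^\pm_{13}R^\pm_{12},\quad \bar H^\pm=\bar R^\pm_{12}\bar R^\pm_{13}.
\]
Entries acting in the second factor commute with those acting in the third. So
by Note \ref{nb} and Lemma \ref{ls}, both quadruples are $T$-systems for the
elements $u_I\o u_I$. By Lemma \ref{lu}, so is
\[
F^\pm=G^\pm R_{23}-R_{23}H^\pm,\qquad
\bar F^\pm=\bar G^\pm R_{23}-R_{23}\bar H^\pm .
\]
Using Lemma \ref{lh}, we compute
\begin{align*}
(G^+-G^-)R_{23}&=z(P_{12}R_{13}+R^-_{12}P_{13})R_{23}
=z(R_{23}R_{13}P_{12}+P_{13}),\\
R_{23}(H^+-H^-)&=zR_{23}(R_{13}P_{12}+P_{13}R^-_{12})
=z(R_{23}R_{13}P_{12}+P_{13}),\\
(\bar G^--\bar G^+)R_{23}&=z(P_{13}R_{21}+R_{13}^{-1}P_{12})R_{23}
=z(R_{23}R_{21}P_{13}+P_{12}),\\
R_{23}(\bar H^--\bar H^+)&=zR_{23}(R_{21}P_{13}+P_{12}R_{13}^{-1})
=z(R_{23}R_{21}P_{13}+P_{12}).
\end{align*}
Thus $F^+=F^-$ and $\bar F^+=\bar F^-$. By Lemma \ref{lv}, both are diagonal
in the first factor. Now $F^+$ is
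$Q_{123}=R_{12}R_{13}R_{23}-R_{23}R_{13}R_{12}$, and $\bar F^-=-Q_{231}$. So
$Q$ is diagonal in its first and third factors, and $Q=0$ by Lemma \ref{ld}.

It remains to find the classical limit. For $i<j$ in $I$ and
$\alpha=\e_i-\e_j$, put
\[
\varphi(e_{ij})=\begin{cases}e_{\tau i,\tau j},&\eta_I=1,\\
-(-1)^{|j|(|i|+1)}\,\delta(\alpha)^{-1}|_{\hbar=0}\;e_{\tau j,\tau i},
&\eta_I=-1,\end{cases}
\]
and let $\varphi$ kill the other positive root vectors. This is a
homomorphism, since minus the supertranspose is one and $\delta$ is
multiplicative. At $\hbar=0$ we have $\delta(\alpha)^2=d_id_j$, so the scalars
from two decreasing steps cancel. For $\beta=T^k\alpha$ with $k\ge0$, we have
\[
\Xi(e_{-\alpha}\o e_\beta)
=(-1)^{|j|(|i|+1)C_{\alpha,\beta}}\,e_\alpha^*\ho e_\beta .
\]
Hence $\Xi R=1+2\hbar r+O(\hbar^2)$ with
$r=r_0+\sum e_\alpha^*\ho e_\alpha+b+b'$, where $b'$ is a combination of the
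$e_\beta\ho e_{-\alpha}$ with $\alpha\prec\beta$. To first order the Hecke
relation reads $r+r^{21}=\Omega$. So $b'=-b^{21}$ and $r=r_{T,s}$.
\end{proof}

\section{Proof of the classification}\label{sc}

\subsection{Linked blocks}

\begin{ov}
Once the even part is fixed, the problem is linear. We study where the odd
part can have nonzero entries. If it has them in both directions between one
block and two others, then $\fa$ must contain a vector with four nonzero
coordinates. This leaves very few possibilities.
\end{ov}

\begin{lemma}\label{lm}
Let $M\subset\gl(W)_1$. Then $\fl_0\oplus M$ is a Lagrangian subalgebra
exactly when $M$ is a Lagrangian $\fl_0$-submodule of $\gl(W)_1$.
\end{lemma}
\begin{proof}
Necessity is clear. Conversely, for $x,y\in M$ and $h\in\fl_0$ we have
$([x,y],h)=(x,[y,h])=0$. So $[x,y]\in\fl_0$.
\end{proof}

Fix such an $M$. It is spanned by weight vectors for $\fa$.

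\begin{lemma}\label{le}
Take two nonzero entries of an odd weight vector. Their roots differ by an
element of $\fa$. Their positions are either transposed or have no index in
common.
\end{lemma}
\begin{proof}
The difference of the roots lies in $\fa^\perp=\fa$, so it is isotropic. Odd
roots are isotropic, so the two roots are orthogonal. Roots with exactly one
common index have inner product $\pm1$.
\end{proof}

\begin{defe}
For indices of opposite parity, write $a\to b$ if $x_{ab}\ne0$ for some
$x\in M$. For blocks, write $A\to B$ if $a\to b$ for some $a\in A$, $b\in B$.
Call $A$ and $B$ {\sl linked} if $A\to B\to A$.
\end{defe}

\begin{lemma}\label{la}
Let $A$ and $B$ be blocks of opposite parity.

(i) If $A\not\to B$, then $X_{BA}\subset M$.

(ii) If $a\to b$, then $a'\to b$ for all $a'$ in blocks before that of $a$,
and $a\to b'$ for all $b'$ in blocks after that of $b$.

(iii) If $A\to B$, then every index of $A$ and every index of $B$ occurs in an
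arrow from $A$ to $B$.
\end{lemma}
\begin{proof}
Part (i) follows from $M=M^\perp$. For (ii), bracket with $e_{a'a}$ or
$e_{bb'}$, which lie in $\fn_0$. For (iii), consider the $X_{AB}$-components
of elements of $M$. The sum of their images and the intersection of their
kernels are $\fs$-submodules of the irreducible modules $A$ and $B$.
\end{proof}

\begin{lemma}\label{lk}
Let $a\in A$ and $a'\in A'$, where $A<A'$. Suppose that
$D(a,a')=\{b\mid a'\to b\to a\}$ is not empty. Then it has exactly two
elements $b,b'$, and
\begin{equation}\label{v}
\e_a+\e_{a'}-\e_b-\e_{b'}\in\fa .
\end{equation}
A weight vector $x\in M$ has $x_{a'b}\neq0$ exactly when $x_{b'a}\ne0$.
\end{lemma}
\begin{proof}
Take $b\in D(a,a')$ and any weight vectors $x,y\in M$ with $x_{a'b}\ne0$ and
$y_{ba}\ne0$. Since $xy+yx\in\fl_0$, its $(a',a)$ entry is zero. By Lemma
\ref{le}, $(xy)_{a'a}=x_{a'b}y_{ba}\ne0$. So $y_{a'b'}x_{b'a}\ne0$ for some
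$b'$, which lies in $D(a,a')$. Lemma \ref{le} for $x$ gives $b'\ne b$ and
\eqref{v}.

Let $c,c'$ be another pair obtained in this way. The two vectors \eqref{v}
have inner product $\pm(2-|\{b,b'\}\cap\{c,c'\}|)$. This must vanish, so
$D(a,a')=\{b,b'\}$. In particular $b'$ does not depend on $x$ or $y$. We have
shown that $x_{a'b}\ne0$ implies $x_{b'a}\ne0$, and that $y_{ba}\ne0$ implies
$y_{a'b'}\ne0$. Exchange $b$ and $b'$ in the second implication to finish.
\end{proof}

\begin{lemma}\label{lt}
A block is linked to at most two others. Suppose $B$ is linked to $A<A'$.
Then $B$ meets some $D(a,a')$. Whenever $D(a,a')=\{b,b'\}$ with $b\in B$, one
of the following holds.

(1) $b'\in B$, $\dim B=2$, and $A,A'$ are lines.

(2) $b'\in B$, $\dim B=3$, and $A\oplus A'\cong\C\oplus B^*$.

(3) $b'$ lies in a block $B'\ne B$, which is also linked to $A$ and $A'$. On
$\fs\cap\ft$ the multisets $\{\e_a,\e_{a'}\}$ and $\{\e_b,\e_{b'}\}$ agree,
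and $A\oplus A'\cong B\oplus B'$.
\end{lemma}
\begin{proof}
By Lemma \ref{la}(iii), $B$ meets some $D(a,a')$. Suppose $a''$ lies in a
block strictly between $A$ and $A'$. Then $D(a,a'')\supset D(a,a')$ by Lemma
\ref{la}(ii), so the two sets are equal. Subtracting the vectors \eqref{v}
gives $\e_{a'}-\e_{a''}\in\fa$, but this vector is not isotropic. So $A$ and
$A'$ are adjacent, and no third block is linked to $B$.

By \eqref{v}, $\e_a+\e_{a'}=\e_b+\e_{b'}$ on $\fs\cap\ft$. A line is a trivial
$\fs$-module. Any other block is the vector representation of one simple ideal
of $\fs$, or its dual. Distinct blocks of equal parity belong to distinct
ideals. If $b'\notin B$, we get (3) by comparing the two sides ideal by ideal;
the links follow from Lemma \ref{la}(ii).

If $b'\in B$, the right side is a weight of $\Lambda^2B$. For $\dim B=2$ it is
zero, which gives (1). Otherwise it is nonzero. Then one of $A,A'$ is a line,
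and the other is matched with $B$ and shares a weight with $\Lambda^2B$.
Nonisomorphic minuscule modules share no weight, which gives (2).
\end{proof}

\subsection{Recovering the tiles}

\begin{ov}
The tiles are the strong components of a directed graph. Lemma \ref{lt}
determines their shapes, and Lemma \ref{lk} provides their seeds.
\end{ov}

Form the directed graph on blocks with the arrows above, together with
$A\to A'$ whenever $A<A'$. By Lemma \ref{la}(i), any two blocks are joined in
at least one direction. So the strong components $t$ are linearly ordered,
with all arrows between them pointing forward. Define $X_t$, $\fn_t$ and
$\fn_1$ from this ordered partition. By Lemma \ref{la}(i) again,
\[
M=\fn_1\oplus M',\qquad M'\subset\bigoplus_tX_t\ \text{ Lagrangian}.
\]

\begin{lemma}\label{lc}
A strong component with at least three blocks is connected by links.
\end{lemma}
\begin{proof}
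Its blocks of each parity are consecutive, so it suffices to link adjacent
blocks $A<A'$ in it to a common block. Take a path from $A'$ to $A$. Let $A^-$
be its first block with $A^-\le A$, and let $A^+$ be the preceding block of
the same parity. Then $A^+\ge A'$. Between them the path runs through a
nonempty increasing sequence of blocks of the other parity. Let $B$ be the
last of these. Lemma \ref{la}(ii) gives $A^+\to B\to A^-$, then $A'\to B\to A$,
and then $A\to B\to A'$.
\end{proof}

\begin{lemma}\label{lz}
A strong component $t$ with at least three blocks is an exceptional tile, and
$K_t\subset M$ for some seed.
\end{lemma}
\begin{proof}
{\sl Suppose that case (3) of Lemma \ref{lt} occurs in $t$.} Its four blocks
have two links each, so they form all of $t$. Name them $A<A'$ and $B<B'$. If
$t$ is not of type V, then $A\cong B$ and $A'\cong B'$, and these are not all
lines. The cells $X_{A'B}$ and $X_{B'A}$ are then irreducible, so $M$ projects
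onto each. Lemma \ref{la}(ii) gives $D(a,a')\supset B\cup B'$, which has at
least three elements. This contradicts Lemma \ref{lk}. So $t$ has type V, and
cases (1) and (2) cannot occur in it.

Let $x\in M'$ be a weight vector with $x_{a'b}\ne0$, where $a'\in A'$ and
$b\in B$. Choose $a\in A$ with $b\to a$. By Lemmas \ref{lk} and \ref{lt},
$x_{b'a}\ne0$ for some $b'\in B'$, and $\e_{a'}=\e_b$ on $\fs\cap\ft$. So the
projection of $M$ to $X_{A'B}$ has only the zero weight, and is a trivial
$\fs$-module. The same argument applies to $X_{B'A}$. Therefore the projection
of $x$ to the lower cells spans a seed $S_t$.

Both lower components of $x$ are isomorphisms, so together they use every
index of $t$. By Lemma \ref{le}, the rest of the $X_t$-component of $x$ lies
in $X_{BA'}\oplus X_{AB'}$, which $\fn_t$ kills. Thus
$[\fn_t,S_t]=[\fn_t,x]\subset M$, and $K_t\subset M$.

{\sl Suppose that case (3) does not occur in $t$.} Then a line has only one
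link. By Lemmas \ref{lt} and \ref{lc}, either $t$ has type II or III, or its
links form a path $A-B-C-B'$, where $A,B'$ are lines, $\dim B=3$, and
$C\cong B^*$.

Consider any block $B$ of $t$ linked to two blocks $A<A'$. By Lemmas
\ref{la}(iii) and \ref{lk}, a weight vector of $M$ has a nonzero component in
$X_{A'B}$ exactly when it has one in $X_{BA}$. So the projection of $M$ to
$X_{A'B}\oplus X_{BA}$ embeds in each summand. One of $A,A'$ is a line, so
this projection is irreducible, of dimension $\dim B$. In types II and III it
is a seed. There $\fn_t$ kills the other two cells of $X_t$, so
$K_t\subset M$.

It remains to treat the path $A-B-C-B'$. If $A<C$, the projection of $M$ to
$X_{CB}$ has dimension three, by the last paragraph. Its projection to
$X_{BC}$ is onto, as we see by bracketing with $X_{AC}$. If $C<A$, these two
cells exchange roles. In the same way, the projection to $X_{CB}$ has
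dimension three exactly when $B<B'$. So either $A<C$ and $B<B'$, or $B'<B$ and
$C<A$. Both are of type IV.

Return to the notation of the table. The projection of $M$ to the sum of the
three lower cells embeds in each of them, so it is a seed $S_t$. The lines $A$
and $B'$ are not linked, and $A\to B'$ by Lemma \ref{la}(ii). So
$B'\not\to A$, and $X_{AB'}\subset M$. Apart from the lower cells and
$X_{B'A}$, every cell of $X_t$ is sent by $\fn_t$ into $X_{AB'}$. Hence
$[\fn_t,S_t]\subset M$, and $K_t\subset M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tl}]
Strong components with at most two blocks are tiles of type I. By Lemma
\ref{lz}, $M'$ contains $\bigoplus K_t$. Being Lagrangian, it lies in
$\bigoplus K_t^\perp$. So $M$ comes from the odd datum with
$L=M'/\bigoplus K_t$.

Conversely, take an odd datum. The space $\fl_1$ is Lagrangian and
$\fk$-stable. It is stable under each $\fn_t$ by Proposition \ref{pk}. The
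remaining cells of $\fn_0$ join different tiles, and send $\fl_1$ into
$\fn_1$. Now apply Lemma \ref{lm}.
\end{proof}

\subsection{From subalgebras to solutions}

\begin{proof}[Proof of Theorem \ref{tc}]
Group the four summands of $\fd_0$ according to whether they act on $W_0$ or
$W_1$. Then $\fd_0$ becomes the sum of two copies of $\gl(m)\oplus\gl(n)$,
with the difference of the ordinary trace forms, and the diagonal remains the
diagonal. The Belavin-Drinfeld theorem, in the form for reductive algebras
given in \cite[Proposition 8 and Th\'eor\`eme 5]{D}, now says the following.
Up to the diagonal action of $GL_m\times GL_n$, the Lagrangian subalgebras of
$\fd_0$ complementary to the diagonal are exactly the algebras
$\fl_0\cap\fd$ of standard even data.

The map $\fl\mapsto\fl\oplus\Hom(\Pi V,V)$ is a bijection from Lagrangian
subalgebras of $\fd$ to Lagrangian subalgebras of $\gl(W)$ containing
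$\Hom(\Pi V,V)$. A split odd datum gives such a subalgebra. Conversely, the
graph of such a subalgebra has no arrow from $\Pi V$ to $V$, so the odd datum
constructed above is split. Finally, $\fl$ is complementary to the diagonal
exactly when $\partial$ is bijective, and the even part of $\partial$ is
bijective for standard data.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr}]
(i) The two projections $\fp^+$ and $\fp^-$ of $\fl$ to $\g$ are coisotropic
subalgebras containing $\h$. So each contains at least one of $e_{\pm\alpha}$
for every root $\alpha$, and is parabolic. Their orthogonals are their
nilradicals $\fn^\pm$, and $\fn^+\oplus\fn^-\subset\fl$. The quotient is the
graph of an isometric isomorphism $\vartheta:\fm^-\to\fm^+$ of Levi
subalgebras, which preserves $\h$.

Suppose no root is periodic, so that the roots fall into finite
$\vartheta$-strings. Call a root positive if its string ends at a root of
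$\fn^-$. Exactly one of $\pm\alpha$ is positive. The positive root vectors
span the union of the increasing subalgebras
\[
N_0=0,\qquad N_{k+1}=\{y\mid (x,y)\in\fl\text{ for some }x\in N_k\}.
\]
So they span the nilradical of a Borel subalgebra, which lies in $\fp^-$.

A positive string cannot begin at a root of $\fn^+$. If it did, with root
vector $e$, then
$(e,0)+(\vartheta e,e)+\dots+(0,\vartheta^ke)$ would be a nonzero diagonal
element of $\fl$. So $\fp^+$ contains the opposite Borel subalgebra. Since
$\vartheta$ preserves positivity, it maps the simple roots of $\fm^-$ to those
of $\fm^+$, and defines a triple $T$. The relations $(T\alpha,\alpha)\in\fa$
are \eqref{r0}. Inverting $\partial$ on each string by a finite geometric
series gives \eqref{rk}, with $\varphi$ induced by $\vartheta$.

(ii) Let $\fl'\subset\g$ be Lagrangian. Its limit $\fl'_\infty$ under a
generic one-parameter group of diagonal matrices is again a Lagrangian
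subalgebra. It is spanned by a Lagrangian $\fa'\subset\h$ and one of
$e_{\pm\alpha}$ for each pair of roots. The opposite root vectors, together
with a Lagrangian complement of $\fa'$, span a Lagrangian subalgebra $\fl''$.
This is complementary to $\fl'_\infty$ and stable under diagonal matrices. It
is therefore complementary to $\fl'$. So $\fl'\oplus\fl''\subset\fd$ gives a
solution, and the image of $f$ is $\fl'$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{pk}}\label{ap}

In type I we have $\fn_t=0$, and there is nothing to prove.

{\sl Types II, III and IV.} Give $A,B,A',B'$ the degrees $1,0,-1,-2$, and give
a cell $X_{CD}$ the degree $\deg C-\deg D$. Then $\fn_t$ has degree $2$ and
the lower cells have degree $-1$. The positive part $X^+$ of $X_t$ is
Lagrangian, of dimension $4$, $12$, $16$ in the three types. It contains
$K_t$, so $K_t$ is isotropic.

For $y\in\fn_t$ and $x,x'\in S_t$, the expression $([y,x],x')=(y,[x,x'])$ is
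an $\fs$-invariant functional on $\fn_t\o S^2S_t$. In type II, $\fn_t$ is
trivial and $S^2S_t$ is irreducible of dimension three. In types III and IV,
$\fn_t$ is a sum of three-dimensional modules and $S^2S_t$ is irreducible of
dimension six. So the functional vanishes, and
$S_t\oplus X^+\subset K_t^\perp$.

For equality we need $\dim K_t\ge2,9,13$. If $A$ is a line, $S_t$ projects
onto $X_{BA}$, so $[X_{AA'},S_t]$ projects onto $X_{BA'}$. If $A'$ is a line,
it projects onto $X_{AB}$ in the same way. This settles types II and III. In
type IV it gives nine dimensions with no component in $X_{A'B'}$. The space
$[X_{BB'},S_t]$ projects onto $X_{A'B'}$, which gives three more. The last
comes from $[\fn_t,[\fn_t,S_t]]=X_{AB'}$.

Thus $K_t^\perp=S_t\oplus X^+$ and $X^+/K_t\cong S_t^*$. The space
$[\fn_t,X^+]$ is zero in types II and III, and is $X_{AB'}$ in type IV. So
$[\fn_t,K_t^\perp]\subset K_t$.

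{\sl Type V.} Give $A,B$ degree $1$ and $A',B'$ degree $-1$. Let $x$ span
$S_t$, and use its two components to identify $B$ with $A'$ and $B'$ with $A$.
For $y\in X_{AA'}$ and $y'\in X_{BB'}$ we have
\begin{gather*}
[y,x]=(y,-y)\in X_{AB}\oplus X_{B'A'},\qquad
[y',x]=(y',-y')\in X_{BA}\oplus X_{A'B'},\\
[y',[y,x]]=-(yy',y'y)\in X_{AB'}\oplus X_{BA'}.
\end{gather*}
The inner product of the first two elements is
$\str_A(yy')+\str_{B'}(yy')=0$. By dimension, $[\fn_t,x]$ is Lagrangian in the
degree zero part of $X_t$. The elements $(yy',y'y)$ span the hyperplane of
pairs with equal traces, which is the orthogonal of $x$ in degree two. Hence
$K_t$ is isotropic, and
\[
K_t^\perp=\C x\oplus[\fn_t,x]\oplus X_{AB'}\oplus X_{BA'} .
\]
The algebra $\fn_t$ kills the last two cells, and the remaining claims follow.
\qed

\end{document}
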